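\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\let\hat\widehat
\let\tilde\widetilde
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\HRule}{\par\noindent\rule{\linewidth}{0.5mm}\par}

\title{The Minimax Theory of Nonparametric Filament Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately a filament, or a manifold of any dimension, can be recovered from points perturbed by bounded, spherically symmetric noise of fixed size. We find the minimax rate in Hausdorff distance, including logarithmic factors, for every order of smoothness $s\ge2$. When the noise radius is below the thickness of the manifold, the rate is attained without knowing the noise density, its radius or the sampling density. The estimator uses solutions of the modified Helmholtz equation, which spherically symmetric noise only multiplies by a scalar. For known noise we also find the rate in a model that allows any noise radius, crossings and background clutter. For planar filaments, each of these three complications alone forces the same slower rate.
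\end{abstract}

\tableofcontents

\section{Introduction}

A filament is a curve that is seen only through a cloud of points scattered around it. The standard model for such data is
\begin{equation}\label{eq:model}
Y_i=X_i+\epsilon_i,\qquad i=1,\dots,n.
\end{equation}
The unobserved $X_i$ come from a distribution $\mu$ on a curve $\Gamma\subset\R^D$. The errors are spherically symmetric, with a density that behaves like $(\sigma-|e|)^\beta$ on a ball of radius $\sigma$. The radius does not shrink as $n$ grows. We want to recover $\Gamma$ in Hausdorff distance, and we allow it to be a manifold of any dimension $d<D$.

Genovese, Perone-Pacifico, Verdinelli and Wasserman (2012a) analyzed this model for planar curves whose thickness $\Delta$ exceeds $\sigma$. They identified $\Gamma$ with the medial axis of the support of $Y$ and obtained the rate $(\log n/n)^{1/(\beta+5/2)}$. They left the minimax rate open, and raised the question again at the end of Genovese et al.\ (2012b). Clutter and crossing points appear in their examples but lie outside their theory.

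Later work mostly concerns other models. These include noiseless or perpendicular errors (Genovese et al., 2012b; Kim and Zhou, 2015; Aamari and Levrard, 2019), Gaussian errors (Genovese et al., 2012c; Fefferman et al., 2023; Li and Yao, 2026), and unknown errors, with logarithmic rates (Capitao-Miniconi, Gassiat and Leh\'ericy, 2023). The closest result is that of Aizenbud and Sober (2021). They obtain the pointwise rate $n^{-s/(2s+d)}$ for a $C^s$ manifold when the data are uniform on a thin tube around it. Data from (\ref{eq:model}) are never uniform on the tube. We know of no published minimax rate for (\ref{eq:model}) with bounded noise of fixed size.

This paper finds the rate for every $s\ge 2$, and shows how it changes when $\sigma$ passes $\Delta$. For $\sigma<\Delta$ the method has two stages:
\begin{enumerate}
\item Get a pilot manifold by covering the data with the thinnest possible tube.
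\item Near each point of the pilot, test polynomial patches with functions $U$ that vanish on the patch and nearly solve $\nabla^2U=\lambda^2U$.
\end{enumerate}
Such functions satisfy $\E U(x+\epsilon)\approx m(\lambda)U(x)$ for a scalar $m(\lambda)>0$. So $\E U(Y)\approx0$ for the correct patch, whatever the noise density is.

The mean value property and the ray construction of $U$ are classical (Courant and Hilbert, 1962). Locating a set with exponentially growing solutions is the idea of the enclosure method of Ikehata (1999). Local estimating equations under measurement error go back to Fan and Truong (1993). To our knowledge, combining these to remove an unknown noise law is new.

\medskip
{\em Motivation.} In applications such as the mapping of the cosmic web, the scatter around a filament is physical. It does not decrease with the sample size, and its law is rarely known. Filaments also cross and sit in a background of unrelated points. One wants to know what each of these features costs.

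\medskip
{\em Summary of Results.} Let $s\ge2$ be the smoothness of $\Gamma$. Put $\alpha=\beta+d/2$, $\rho_n=\log n/n$ and
\[
r_n=\begin{cases}
\rho_n^{\,s/(d+s(\alpha+1))}&\alpha<1\text{ or }s=2,\\
n^{-s/(2s+d)}&\alpha=1,\ s>2,\\
\rho_n^{\,s/(2s+2d+2\beta-2)}&\alpha>1,
\end{cases}
\qquad
r_n^*=\begin{cases}
n^{-s/(2s+1)}&\alpha=1/2,\\
\rho_n^{\,s/(2s+2d+2\beta-1)}&\alpha>1/2.
\end{cases}
\]
The first and third formulas for $r_n$ agree when $s=2$. Neither rate involves $D$.
\begin{enumerate}
\item If $\sigma<\Delta$, the minimax rate is $r_n$ (Theorems \ref{thm:pilot}, \ref{thm:helm} and \ref{thm:low1}). The estimator uses nothing about the noise law except $\beta$, and that law may vary along $\Gamma$. For $\alpha>1$ and $s>2$ this beats, by a power of $n$, the usual rate for estimating a support boundary.
\item If the noise is known, the rate $r_n^*$ is attainable for every $\sigma$, with crossings and clutter (Theorem \ref{thm:hidden}). It is optimal (Theorem \ref{thm:low2}).
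\item For one manifold without clutter and $D\le 2d+1$, the minimax rate jumps from $r_n$ to $r_n^*$ at $\sigma=\Delta$ (Corollary \ref{cor:main}). This covers filaments in the plane and in space.
\end{enumerate}
All proofs are collected in Section \ref{sec:proofs}.

\medskip
{\em Notation.} We write $B(x,r)$ for a closed ball, $\Gamma\oplus r=\{y:\dist(y,\Gamma)\le r\}$, $d_H$ for Hausdorff distance and $\nabla^2$ for the Laplacian. We set $z_+^0=1\{z>0\}$. The angle between two subspaces is the operator norm of the difference of their orthogonal projections. The function $\chi$, in any dimension, is smooth and radial with values in $[0,1]$, equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. The letters $c,C$ denote positive constants that depend only on the fixed parameters of the model, and $a\asymp b$ means $cb\le a\le Cb$. All statements are for large $n$.

\section{The Model}

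Fix $1\le d<D$, $s\ge2$, $\beta\ge0$, $\Delta>0$ and a large constant $A$. Let $\ell$ be the largest integer strictly less than $s$, and put
\[
k=D-d,\qquad \gamma=\beta+\frac{D+1}2=\alpha+1+\frac{k-1}2,\qquad \bar\sigma=\Delta-\frac1A .
\]
The $C^s$ norm controls the derivatives up to order $\ell$ and the $(s-\ell)$-H\"older constant of those of order $\ell$. A \emph{frame} is a system of orthonormal affine coordinates $y=(y',y'')\in\R^d\times\R^k$. It is a frame \emph{at} $x\in\Gamma$ if its origin is $x$ and the horizontal plane $\R^d\times\{0\}$ is the tangent space $T_x\Gamma$.

The \emph{thickness}, or reach, of a set is the largest $t$ such that every point at distance less than $t$ has a unique nearest point in the set. Let $\cG$ consist of the compact $d$-dimensional submanifolds $\Gamma\subset B(0,A)$ without boundary, not necessarily connected, with two properties. The thickness is at least $\Delta$. In a frame at any $x\in\Gamma$, a neighborhood of $x$ in $\Gamma$ is the graph of a function on $\{|u|\le1/A\}$ with $C^s$ norm at most $A$.

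The first model, $\cQ$, consists of the laws of $Y=X+\epsilon$ under these assumptions:
\begin{description}
\item[(A1)] $\Gamma\in\cG$, and the law $\mu$ of $X$ has a density in $[1/A,A]$ with respect to volume on $\Gamma$.
\item[(A2)] Given $X=x$, the error has a spherically symmetric density $\phi_x$ with
\[
A^{-1}(\sigma^2-|e|^2)_+^\beta\le\phi_x(e)\le A(\sigma^2-|e|^2)_+^\beta .
\]
\item[(A3)] $1/A\le\sigma\le\Delta-2/A$.
\end{description}
All of $\Gamma$, $\mu$, $\sigma$ and $\phi_x$ are unknown. Neither density needs to be smooth. Let $q$ be the density of $Y$ and $S=\Gamma\oplus\sigma$ its support. The planar case of the next lemma is Lemma 1 of Genovese et al.\ (2012a).

\begin{lemma}\label{lem:density}
Under {\rm(A1)--(A3)}, $q(y)\asymp(\sigma-\dist(y,\Gamma))^\alpha$ for $y\in S$.
\end{lemma}

The second model, $\cQ^*$, allows crossings, clutter and any fixed $\sigma>0$:
\begin{description}
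\item[(B1)] $\Gamma$ is a union of at most $A$ \emph{branches} $\Gamma_j\in\cG$. If two points on different branches are within $1/A$ of each other, the angle between their tangent spaces is at least $1/A$. The law $\mu$ is a sum of measures on the branches with densities in $[1/A,A]$.
\item[(B2)] The noise density is known and equals $\phi(e)=\phi^\circ(e)(\sigma^2-|e|^2)_+^\beta$, where $\phi^\circ$ is smooth, radial and positive.
\item[(B3)] $Y$ has law $(1-\eta)Q_0+\eta\,(\mu*\phi)$. Here $\eta\in[1/A,1]$ is unknown and $Q_0$ is uniform on $\cC=B(0,A+\sigma+1)$.
\end{description}
We write $\phi_\beta$ for the density in (B2) with $\phi^\circ$ constant. The minimax risk of a model $\mathcal P$ is
\[
\cR_n(\mathcal P)=\inf_{\hat\Gamma}\sup_{\mathcal P}\E\, d_H(\hat\Gamma,\Gamma).
\]

\section{Estimation}

\subsection{Some Background on Geometry}

We need a few standard facts about sets of positive thickness and about local polynomials. Let $\pi$ be the nearest point map onto $\Gamma$.

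\begin{lemma}\label{lem:geo}
Let $\Gamma,\tilde\Gamma\in\cG$ and $x\in\Gamma$.
\begin{enumerate}
\item $\dist(x_1-x,T_x\Gamma)\le|x_1-x|^2/(2\Delta)$ for all $x_1\in\Gamma$. If $\nu$ is a unit normal at $x$, the open ball of radius $\Delta$ about $x+\Delta\nu$ misses $\Gamma$. For $0\le t<\Delta$ we have $\pi(x+t\nu)=x$, and $\pi$ is $\Delta/(\Delta-t)$-Lipschitz on $\Gamma\oplus t$.
\item Suppose that the origin of a frame is close enough to $x$ and that its horizontal plane makes a small enough angle with $T_x\Gamma$. Then, in the cylinder $\{|y'|\le c,\ |y''|\le c\}$, $\Gamma$ is the graph of a function whose $C^s$ norm is at most a constant $K_0$.
\item $\Gamma\cap B(x,r)$ has volume $\asymp r^d$ for $r\le C$. In the coordinates $y=x+t\nu$, $0<t\le\bar\sigma$, Lebesgue measure is comparable to $t^{k-1}\,dt\,d\nu\,dx$.
\item If $\Gamma\subset\tilde\Gamma\oplus\delta$, $\tilde x\in\tilde\Gamma$ and $|x-\tilde x|\le C\delta$, then the angle between $T_x\Gamma$ and $T_{\tilde x}\tilde\Gamma$ is $O(\sqrt\delta)$.
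\end{enumerate}
\end{lemma}

From now on, a \emph{patch} is a polynomial $p:\R^d\to\R^k$ of degree at most $\ell$ whose coefficients have length at most $2K_0$. We write $\|P\|_h=\sup_{|u|\le h}|P(u)|$, and $a$ ranges over the multi-indices with $|a|\le\ell$.

\begin{lemma}\label{lem:gram}
Let $c\,1\{|u|\le h/2\}\le w(u)\le Ce^{-c|u|^2/h^2}$. Let $P$ be a polynomial of degree at most $\ell$, and suppose that $|F(u)-P(u)|\le C|u|^s$ wherever $w(u)>0$. Then $|P(u)|\le C\|P\|_h(1+|u|/h)^\ell$ and
\[
c\|P\|_h-Ch^s\le h^{-d}\max_a\Bigl|\int w(u)(u/h)^aF(u)\,du\Bigr|\le C\|P\|_h+Ch^s .
\]
\end{lemma}

\subsection{Estimating the Tube}

Let $\mathbf Y$ be the set of observations. The \emph{pilot} $\tilde\Gamma$ minimizes $d_H(\Gamma',\mathbf Y)$ over $\Gamma'\in\cG$ to within $1/n$, and $\tilde\sigma=d_H(\tilde\Gamma,\mathbf Y)$. Here and below, approximate minimizers are taken from a countable dense family, so they are measurable.

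\begin{theorem}\label{thm:pilot}
Let $\delta_n=\rho_n^{\,s/(d+s(\alpha+1))}$. Under {\rm(A1)--(A3)}, with probability at least $1-1/n$,
\[
d_H(\tilde\Gamma,\Gamma)+|\tilde\sigma-\sigma|\le C\delta_n .
\]
\end{theorem}

If $\alpha<1$ or $s=2$ then $\delta_n=r_n$, and nothing more is needed. The exponent of $\delta_n$ is the one found by H\"ardle, Park and Tsybakov (1995) for a planar support whose density decays with power $\alpha$ at the edge. It stays below $1/(\alpha+1)$ however smooth $\Gamma$ is.

\subsection{From Tubes to Filaments}

In this subsection $s>2$ and $\alpha\ge1$. The reason one can do better is as follows. Displace $\Gamma$ by $\delta$ over a stretch of length $h$. Observations at depth $t$ below $\partial S$ carry information of order $h^d\delta^2t^{\alpha-2}\,dt$, until $t$ reaches $h^2$. Deeper observations average over a stretch longer than $h$. For $\alpha>1$ most of the information therefore lies at depth $h^2$, far from the edge on the scale $\delta$. At that depth the unknown densities affect $q$ much more than the displacement does. The next lemma lets us cancel them.

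\begin{lemma}\label{lem:mean}
Let $\epsilon$ be spherically symmetric with $|\epsilon|\le\sigma$. Let $m(\lambda)=\E e^{\lambda\epsilon\cdot e_1}$, where $\lambda>0$ and $e_1$ is a unit vector. Suppose that $U$ is $C^2$ near $B(x,\sigma)$ and that $|(\nabla^2-\lambda^2)U(y)|\le\varepsilon e^{\lambda|y-x|}$ on that ball. Then
\[
|\E U(x+\epsilon)-m(\lambda)U(x)|\le\varepsilon\sigma e^{\lambda\sigma}/(2\lambda).
\]
\end{lemma}

Next we construct approximate solutions that vanish on a given hypersurface in $\R^{d+1}$. Each is the difference of two narrow beams, one growing on each side of the hypersurface.

\begin{lemma}\label{lem:beam}
There are $\kappa_0,c_0>0$ such that the following holds for each fixed integer $N$ and all small $h$. Let $g$ be a real polynomial on $\R^d$ of degree at most $\ell$, with coefficients bounded by $2K_0$, such that
\[
|g(0)|+|\nabla g(0)|\le h,\qquad \|\Hess g(0)\|\le1/\Delta+c_0 .
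\]
Let $\lambda\ge h^{-2}$, $|a|\le\ell$ and $W(u)=e^{-\kappa_0|u|^2/h^2}$. Then there are smooth functions $\Psi_\pm,b_\pm$ on the cylinder $\{(u,z)\in\R^{d+1}:|u|\le c_0,\ |z|\le\bar\sigma\}$, depending smoothly on $g$, such that:
\begin{enumerate}
\item On the graph $z=g(u)$, $e^{\lambda\Psi_\pm}=W(u)$ and $b_\pm=(u/h)^a$.
\item $|\nabla\Psi_\pm|=1$ and $\partial_z\Psi_\pm=\pm1+O(|u|+h)$.
\item $|b_\pm|+h|\nabla b_\pm|\le C(1+|u|/h)^\ell$.
\item $|(\nabla^2-\lambda^2)(e^{\lambda\Psi_\pm}b_\pm)|\le Ch^Ne^{\lambda\Psi_\pm}$.
\end{enumerate}
\end{lemma}

Take $N\ge d+s+3\gamma$ and define
\[
v_{g,a,\lambda}=\frac{1}{2\lambda}\bigl(e^{\lambda\Psi_+}b_+-e^{\lambda\Psi_-}b_-\bigr).
\]
Let $h=r_n^{1/s}$. Because $s>2$, we can fix $\theta\in(0,1/4)$ such that
\begin{equation}\label{eq:theta}
R^s\le h^{2+4\theta}\quad\text{and}\quad\delta_n\le h^{2+4\theta},\qquad\text{where }R=h^{1-\theta}.
\end{equation}
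Indeed, the required strict inequality between the exponents of $\delta_n$ and $h^2$ reduces to $(s-2)(2s+d)>0$. Let $J=1$ if $\alpha>1$ and $J=\lceil\theta\log_2(1/h)\rceil$ if $\alpha=1$. Let $\Lambda=\{2^jh^{-2}:0\le j<J\}$. Then
\begin{equation}\label{eq:balance}
\Lambda\subset[h^{-2},h^{-2-\theta}],\qquad \rho_n/J\asymp h^{2s+d+2\alpha-2}.
\end{equation}
Given a frame and a patch $p$, define the $\R^k$-valued test functions
\begin{align*}
U_{a,\lambda}(y)&=\chi(y'/R)\,1\{|y''|\le\bar\sigma\}\;k\int\nu\;v_{\nu\cdot p,\,a,\lambda}(y',\nu\cdot y'')\,d\nu,\\
V_a(y)&=\frac1J\sum_{\lambda\in\Lambda}\lambda^\gamma e^{-\lambda\tilde\sigma}U_{a,\lambda}(y).
\end{align*}
Here $d\nu$ is the uniform distribution on the unit sphere of $\R^k$. Averaging over $\nu$ is what removes $D$ from the rate.

\HRule
\begin{center}\underline{\sf The Helmholtz Estimator}\end{center}

{\sc Input}: the data and a constant $K$.

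{\sc Output}: a finite set $\hat\Gamma$.

{\sc Algorithm}:
\begin{enumerate}
\item Compute $\tilde\Gamma$ and $\tilde\sigma$ from the first half of the data.
\item Take a minimal $1/n$-net of $\tilde\Gamma$ and a frame at each net point $\tilde x$. Let $\tilde p$ be the Taylor polynomial of degree $\ell$ of $\tilde\Gamma$ in that frame. Call $(\tilde x,p)$ a \emph{candidate} if $p$ is a patch with coefficients in $n^{-1}\mathbb Z^k$ and $\|p-\tilde p\|_R\le h^{2+3\theta}$.
\item For each candidate, let $\bar V_a$ be the average of $V_a$ over the second half of the data. Accept the candidate if $\max_a|\bar V_a|\le Kh^{d+s}$.
\item Let $\hat\Gamma$ consist of the points $(0,p(0))$ of the accepted candidates, each in its own frame. If none is accepted, return the net.
\end{enumerate}
\HRule

\begin{theorem}\label{thm:helm}
Let $s>2$ and $\alpha\ge1$. If $K$ is a large enough constant, the Helmholtz estimator satisfies $\sup_{\cQ}\E\,d_H(\hat\Gamma,\Gamma)\le Cr_n$.
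\end{theorem}

To output a manifold, replace $\hat\Gamma$ by a nearly closest member of $\cG$. This does not change the rate.

\subsection{Clutter, Crossings and Large Noise}

In the model $\cQ^*$, parts of $\Gamma$ may have no influence on the boundary of the support. We must then deconvolve. The Fourier transform of $\phi$ vanishes on infinitely many spheres. For signals with bounded support such zeros cost nothing, as is known in one dimension (Meister, 2008; Belomestny and Goldenshluger, 2021). Write $H^\gamma$ for the $L^2$ Sobolev space.

\begin{lemma}\label{lem:deconv}
For each $G\in C_c^\infty(\R^D)$ there is $V_G\in L^2(\cC)$ with $\|V_G\|_2\le C\|G\|_{H^\gamma}$ such that $\E V_G(Y)=\eta\int G\,d\mu$ for every law in $\cQ^*$.
\end{lemma}

For this estimator we reset the tuning constants. Let $h=(r_n^*)^{1/s}$, $\theta=1/(4d+4\beta+2)$ and $h_1=h^{1+2\theta}$. Let $J=1$ if $\alpha>1/2$ and $J=\lceil\theta\log_2(1/h)\rceil$ if $\alpha=1/2$. Then
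\begin{equation}\label{eq:balance2}
\rho_n/J\asymp h^{2s+2d+2\beta-1}.
\end{equation}
Put $\zeta(z)=J^{-1}\sum_{0\le j<J}z\,\chi(2^jz/h)$ for $z\in\R^k$. Thus $\zeta(z)=z$ for $|z|\le h^{1+\theta}/2$, and $\zeta(z)=0$ for $|z|\ge h$. Let $\cF$ consist of the functions
\begin{equation}\label{eq:type1}
h_1^{\beta+1/2}\chi((x-x_0)/h_1),\qquad x_0\in B(0,A),
\end{equation}
together with the components of
\begin{equation}\label{eq:type2}
\sqrt J\,h^{\beta-1/2}\chi(x'/h)\,(x'/h)^a\,\zeta(x''-p(x')),
\end{equation}
for all patches $p$ and all frames with origin in $B(0,A+1)$. This is a finite-dimensional family, with Lipschitz constants that are polynomial in $n$. So it has a $1/n$-net $\cF_n$ in the supremum norm with at most $n^C$ elements.

\HRule
\begin{center}\underline{\sf The Moment Estimator}\end{center}

{\sc Input}: the data, the noise density $\phi$ and a constant $K$.

{\sc Output}: a union of branches $\hat\Gamma$.

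{\sc Algorithm}:
\begin{enumerate}
\item Split the data into $\lceil K\log n\rceil$ groups of nearly equal size. For $G\in\cF_n$, let $Z_G$ be the median of the group averages of $V_G$.
\item Choose $(\hat\Gamma,\hat\mu,\hat\eta)$, subject to (B1) and $\hat\eta\in[1/A,1]$, to minimize $\max_{G\in\cF_n}|Z_G-\hat\eta\int G\,d\hat\mu|$ to within $1/n$.
\end{enumerate}
\HRule

\begin{theorem}\label{thm:hidden}
If $K$ is a large enough constant, the moment estimator satisfies $\sup_{\cQ^*}\E\,d_H(\hat\Gamma,\Gamma)\le Cr_n^*$.
\end{theorem}

\section{Lower Bounds}

In this section the noise is independent of $X$ and has the known density $\phi_\beta$. The constant $A$ is taken large enough, depending on the other parameters. Both lower bounds come from comparing a small bump with its mirror image. Let $e_D$ be the last coordinate vector.

\begin{lemma}\label{lem:bump}
There is a smooth $\psi$, supported in the unit ball of $\R^d$ and with $\max|\psi|=1$, with the following property. Let $h$ be small, $0<\delta\le h^2$, $L=h^{1/(d+\beta+1)}$ and
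\[
q_\pm(y)=\int_{|u|\le L}\phi_\beta\bigl(y-(u,0)\mp\delta\psi(u/h)e_D\bigr)\,du .
\]
Then
\begin{align}
\int(\sqrt{q_+}-\sqrt{q_-})^2&\le Ch^d\delta^2\Bigl(\delta^{\alpha-1}+h^{2\alpha-2}+\int_\delta^{h^2}\tau^{\alpha-2}d\tau\Bigr),\label{eq:hel}\\
\int(q_+-q_-)^2&\le C\delta^2h^{2d+2\beta-1}\times\begin{cases}1&\alpha>1/2,\\ \log(1/\delta)&\alpha=1/2.\end{cases}\label{eq:L2}
\end{align}
\end{lemma}

\begin{theorem}\label{thm:low1}
Fix $\sigma<\Delta$. The minimax risk over the laws in $\cQ$ with noise $\phi_\beta$ is at least $cr_n$.
\end{theorem}

\begin{theorem}\label{thm:low2}
The minimax risk is at least $cr_n^*$ in each of these submodels of $\cQ^*$:
\begin{enumerate}
\item {\rm(Clutter)} One branch and $\eta=1/2$, for any $\sigma$ and any $D$.
\item {\rm(Large noise)} One branch and $\eta=1$, when $\sigma>\Delta$ and $D\le2d+1$.
\item {\rm(Crossings)} Two branches and $\eta=1$, for any $\sigma$, when $D=d+1$.
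\end{enumerate}
\end{theorem}

Combining the upper and lower bounds gives our main result.

\begin{corollary}\label{cor:main}
For all $1\le d<D$, $s\ge2$ and $\beta\ge0$,
\[
\cR_n(\cQ)\asymp r_n\qquad\text{and, for }\phi=\phi_\beta,\qquad\cR_n(\cQ^*)\asymp r_n^* .
\]
If $D\le2d+1$, the minimax rate in model {\rm(\ref{eq:model})} under {\rm(A1)} with noise $\phi_\beta$ is $r_n$ for every $\sigma<\Delta$ and $r_n^*$ for every $\sigma>\Delta$.
\end{corollary}

\section{Examples}

The table lists the exponent of $1/n$ for planar filaments, without logarithms. The row $\beta=0$ includes noise that is uniform on a disc.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
$\beta$&Genovese et al.\ (2012a)&pilot, $\delta_n$&minimax, $r_n$&minimax, $r_n^*$\\ \hline
$0$&$2/5$&$2s/(3s+2)$&$2s/(3s+2)$&$s/(2s+1)$\\
$1/2$&$1/3$&$s/(2s+1)$&$s/(2s+1)$&$s/(2s+2)$\\
$1$&$2/7$&$2s/(5s+2)$&$s/(2s+2)$&$s/(2s+3)$\\
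$2$&$2/9$&$2s/(7s+2)$&$s/(2s+4)$&$s/(2s+5)$
\end{tabular}
\end{center}
For every $\beta\ge1/2$ the minimax exponent tends to $1/2$ as $s$ grows. A very smooth filament can thus be recovered at nearly the parametric rate, however soft the edge of the unknown noise is.

Our second example shows that (A3) cannot simply be dropped when the noise is unknown. Let $X_1$ and $X_2$ be uniform on two circles about the origin with radii $t_1<t_2$. Let $Z$ be uniform on a disc about the origin with radius $t_0>t_2$, and let the three be independent. The density of $X_j+Z$ is radial and comparable to $(t_0+t_j-|e|)_+^{1/2}$. Hence
\[
Y=X_1+(X_2+Z)=X_2+(X_1+Z)
\]
satisfies (A1) and (A2), with $\beta=1/2$, for two different filaments. No estimator is consistent for both.

\section{Discussion}

The rate is governed by whether each piece of $\Gamma$ shows at the edge of the data. If it does, the low density near the edge makes the observations there very informative, and the noise law need not be known. If some piece is masked, by clutter or by another part of $\Gamma$, the problem becomes one of deconvolution. For $\alpha>1$ the two rates differ by exactly one in the denominator of the exponent.

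Several questions are not settled here. The estimators are tuned with $s$ and $\beta$. The Helmholtz stage checks only polynomially many candidates, but the pilot and the moment estimator optimize over classes of manifolds, and we make no claim about their running time. We have not treated endpoints, a radius that varies along $\Gamma$, or the case $\sigma=\Delta$. For $D>2d+1$, $\sigma>\Delta$ and no clutter, Theorem \ref{thm:hidden} applies, but we have not proved a matching lower bound. Finally, the example with two circles needs $\sigma>2\Delta$. We do not know what is possible with unknown noise when $\Delta<\sigma\le2\Delta$.

\section{Supplementary Material}

\subsection{Proofs}\label{sec:proofs}

\begin{proofof}{Lemma \ref{lem:geo}}
Part 1 is contained in Theorem 4.8 of Federer (1959). Part 2 follows from the implicit function theorem. There is no second sheet in the cylinder, because a short vertical chord would violate part 1. The volume bound in part 3 follows from part 2. The normal map has Jacobian $t^{k-1}\det(I-t\,\mathrm{II}_\nu)$, and the second fundamental form satisfies $\|\mathrm{II}_\nu\|\le1/\Delta$ by part 1.

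For part 4, let $v\in T_x\Gamma$ be a unit vector. There is a point of $\Gamma$, and hence a point of $\tilde\Gamma$, of the form $\tilde x+\sqrt\delta\,v+O(\delta)$. Part 1 for $\tilde\Gamma$ gives $\dist(\sqrt\delta\,v,T_{\tilde x}\tilde\Gamma)\le C\delta$. The two tangent spaces have equal dimension, so this bounds their angle.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:density}}
Write $y=x+t\nu$ with $x=\pi(y)$. For $x_1\in\Gamma$, Lemma \ref{lem:geo}(1) gives
\[
(1-\sigma/\Delta)|x_1-x|^2\le|y-x_1|^2-t^2\le2|x_1-x|^2 .
\]
Insert this in $q(y)\asymp\int(\sigma^2-|y-x_1|^2)_+^\beta\,d\mu(x_1)$ and use Lemma \ref{lem:geo}(3). We get $q(y)\asymp(\sigma^2-t^2)^{\beta+d/2}$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:gram}}
Rescale $u$ by $h$. All norms on polynomials of degree at most $\ell$ are equivalent, which gives the first claim. The matrix with entries $h^{-d}\int w(u)(u/h)^{a+a'}du$ has its eigenvalues in $[c,C]$. This gives the second claim when $F=P$. The difference $F-P$ contributes $O(h^s)$.
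\end{proofof}

\begin{proofof}{Theorem \ref{thm:pilot}}
Let $c_1$ be a small constant, chosen below, and let $\delta_*=K\delta_n$. For $x_0\in\Gamma$ and a unit normal $v$ at $x_0$, let $E(x_0,v)$ be the set of points $x+t\nu$ such that $\nu$ is a unit normal at $x$ and
\[
x\in\Gamma\cap B(x_0,c_1\delta_*^{1/s}),\qquad|\nu-v|\le c_1,\qquad\sigma-\delta_*/8\le t\le\sigma .
\]
By Lemmas \ref{lem:density} and \ref{lem:geo}(3), this set has probability at least $c\,\delta_*^{d/s+\alpha+1}\ge cK\rho_n$. Each such set contains one of $n^C$ fixed sets of the same form with $c_1/2$ in place of $c_1$. So, for large $K$, with probability at least $1-1/(2n)$ every $E(x_0,v)$ contains an observation. By Lemma \ref{lem:density} and a covering argument, with the same probability $S\subset\mathbf Y\oplus n^{-c}$. We work on both events. Then $d_H(\Gamma,\mathbf Y)\le\sigma$, so $\tilde\sigma\le\sigma+1/n$ and $S\subset\tilde\Gamma\oplus(\sigma+o(1))$.

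{\em Consistency.} Let $\delta=\max_{x\in\Gamma}\dist(x,\tilde\Gamma)$, attained at $x_0$. Since $\delta\le\sigma+o(1)<\bar\sigma$, we can write $x_0=\tilde x_0+\delta v$, where $\tilde x_0\in\tilde\Gamma$ and $v$ is a unit normal to $\tilde\Gamma$ at $\tilde x_0$. For $t=\min(\delta+\sigma,\bar\sigma)$, the point $\tilde x_0+tv$ lies in $S$ and at distance $t$ from $\tilde\Gamma$. Hence $\delta=o(1)$.

Now let $\tilde x\in\tilde\Gamma$, let $x$ be a nearest point of $\Gamma$ and put $t=|\tilde x-x|$. Then $t\le\tilde\sigma+\sigma\le2\bar\sigma$ and $\tilde x-x$ is normal to $\Gamma$ at $x$. Apply parts 1 and 4 of Lemma \ref{lem:geo} at a point of $\tilde\Gamma$ within $\delta$ of $x$. They give
\[
t(1-C\sqrt\delta)-\delta\le(t+\delta)^2/(2\Delta).
\]
Since $t/(2\Delta)\le\bar\sigma/\Delta<1$, it follows that $t\le C\delta$. Thus $d_H(\Gamma,\tilde\Gamma)\le C\delta$.

{\em The rate.} Suppose that $\delta\ge\delta_*$. In a frame at $x_0$, the two manifolds are locally the graphs of $f$ and $\tilde f$. Put $F=f-\tilde f$. Then $|F|\le C\delta$ and $F$ has bounded $C^s$ norm. Taylor's formula on balls of radius $\delta^{1/s}$ shows that, near $0$, $|\nabla F|\le C\delta^{1-1/s}$ and $\nabla F$ has Lipschitz constant $C\delta^{1-2/s}$. The function $\dist(\cdot,\tilde\Gamma)$ has gradient $v$ at $x_0$, where it is maximal on $\Gamma$. So $v=(0,v'')$ is normal to $\Gamma$ as well. Therefore $F(0)=\delta v''$ and $\nabla F(0)^{\mathsf T}v''=0$.

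Take an observation $Y=x+t\nu$ in $E(x_0,v)$, with $x=(u,f(u))$. Then $\nu=(-\nabla f(u)^{\mathsf T}\nu'',\nu'')$. Let $\tilde x=(u,\tilde f(u))$, and let $\tilde\nu$ be the unit vector along $(-\nabla\tilde f(u)^{\mathsf T}\nu'',\nu'')$. It is normal to $\tilde\Gamma$ at $\tilde x$. Since $|u|\le c_1\delta^{1/s}$ and $|\nu''-v''|\le c_1$, for small $c_1$ we have
\[
|\nu-\tilde\nu|\le2|\nabla F(u)^{\mathsf T}\nu''|\le Cc_1\sqrt\delta,\qquad(x-\tilde x)\cdot\nu=F(u)\cdot\nu''\ge\delta/2 .
\]
Now $Y-\tilde x-\Delta\tilde\nu=(x-\tilde x)-(\Delta-t)\nu+\Delta(\nu-\tilde\nu)$ and $\nu\cdot(\nu-\tilde\nu)\ge0$. So, for small $c_1$,
\[
|Y-\tilde x-\Delta\tilde\nu|^2\le(\Delta-t)^2-(\Delta-t)\delta+C\delta^2+Cc_1^2\delta\le(\Delta-t-\delta/4)^2 .
\]
The open ball of radius $\Delta$ about $\tilde x+\Delta\tilde\nu$ misses $\tilde\Gamma$. Hence
\[
\dist(Y,\tilde\Gamma)\ge t+\delta/4\ge\sigma+\delta_*/8>\sigma+1/n,
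\]
a contradiction. Thus $\delta<\delta_*$. Finally, an observation in any $E(x_0,v)$ shows that $\tilde\sigma\ge\sigma-\delta_*/8-d_H(\Gamma,\tilde\Gamma)$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:mean}}
Let $\bar U(r)$ and $\bar F(r)$ be the means of $U$ and $(\nabla^2-\lambda^2)U$ over the sphere of radius $r$ about $x$. Let $j(r)$ be the mean of the exact solution $e^{\lambda(y-x)\cdot e_1}$. Put $z=\bar U-U(x)j$, so that $z(0)=0$. By the divergence theorem,
\[
z'(r)=\int_0^r(t/r)^{D-1}\bigl(\lambda^2z(t)+\bar F(t)\bigr)dt .
\]
Hence $|z(r)|\le\int_0^r(r-t)(\lambda^2|z(t)|+\varepsilon e^{\lambda t})\,dt$. Comparison with the corresponding integral equation gives
\[
|z(r)|\le\varepsilon\int_0^r\frac{\sinh\lambda(r-t)}{\lambda}e^{\lambda t}dt\le\frac{\varepsilon re^{\lambda r}}{2\lambda}.
\]
Now average over $r=|\epsilon|$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:beam}}
Choose $\kappa_0$ and $c_0$ so that $\bar\sigma(1/\Delta+c_0+2\kappa_0)<1$. Put $\kappa=\kappa_0/(\lambda h^2)\le\kappa_0$ and fix a sign.

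{\em The phase.} For small $\xi\in\R^d$, let $\omega(\xi)$ be the unit vector near $\pm e_{d+1}$ whose inner product with $\partial_i(\xi,g(\xi))$ is $-2\kappa\xi_i$ for each $i$. Define the ray map
\[
\Phi(\xi,t)=(\xi,g(\xi))+t\,\omega(\xi).
\]
Suppose first that $g(0)=0$ and $\nabla g(0)=0$. Then $\Phi(0,t)=\pm te_{d+1}$. The differential at $(0,t)$ is block diagonal, with blocks $I-t(2\kappa I\pm\Hess g(0))$ and $\pm1$. It is invertible for $|t|\le\bar\sigma$. So $\Phi$ is a diffeomorphism near the segment $\{0\}\times[-\bar\sigma,\bar\sigma]$.

The pairs $(g,\kappa)$, with $\kappa\in[0,\kappa_0]$, range over a compact set, and $\Phi$ depends smoothly on them. Hence $\Phi$ is a diffeomorphism on a fixed set $\{|\xi|<c,\ |t|<\bar\sigma+c\}$, and this persists when $|g(0)|+|\nabla g(0)|\le h$ is small. All derivatives of $\Phi$ and $\Phi^{-1}$ are uniformly bounded. After decreasing $c_0$, the image contains the cylinder. When $g(0)=0$ and $\nabla g(0)=0$, the coordinate $\xi$ vanishes on the axis $u=0$. By smooth dependence on $g$,
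\begin{equation}\label{eq:xi}
|\xi|\le C(|u|+h)\qquad\text{whenever }\Phi(\xi,t)=(u,z).
\end{equation}
Define $\Psi(\Phi(\xi,t))=t-\kappa|\xi|^2$. Since $|\omega|=1$, we have $\omega\cdot\partial_t\Phi=1$ and $\omega\cdot\partial_i\Phi=-2\kappa\xi_i$. These are the derivatives of $t-\kappa|\xi|^2$, so $\nabla\Psi=\omega$. This proves part 2 and the first half of part 1.

{\em The amplitude.} In ray coordinates $\nabla\Psi\cdot\nabla=\partial_t$. Therefore
\[
(\nabla^2-\lambda^2)(e^{\lambda\Psi}b)=e^{\lambda\Psi}\bigl(\lambda\mathcal Lb+\nabla^2b\bigr),\qquad\mathcal L=2\partial_t+(\nabla^2\Psi).
\]
Solve the linear differential equations $\mathcal Lb_0=0$ and $\mathcal Lb_j=-\nabla^2b_{j-1}$ along the rays, with $b_0=\xi^a$ and $b_j=0$ $(j\ge1)$ at $t=0$. The $b_j$ have uniformly bounded derivatives. Put
\[
b=h^{-|a|}\sum_{j=0}^{N+\ell}\lambda^{-j}b_j .
\]
This satisfies part 1. The sum telescopes and leaves the error $e^{\lambda\Psi}h^{-|a|}\lambda^{-N-\ell}\nabla^2b_{N+\ell}$, which proves part 4.

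The function $b_0$ vanishes to order $|a|$ on $\{\xi=0\}$. The Laplacian lowers the order of vanishing by at most two, and integration along rays preserves it. So
\[
|b_j|\le C|\xi|^{(|a|-2j)_+},\qquad|\nabla b_j|\le C|\xi|^{(|a|-2j-1)_+},
\]
where $|\xi|^0=1$. Part 3 follows from $\lambda^{-1}\le h^2$ and (\ref{eq:xi}).
\end{proofof}

\begin{proofof}{Theorem \ref{thm:helm}}
Condition on the first half of the data and suppose that the conclusion of Theorem \ref{thm:pilot} holds. By (\ref{eq:theta}) and (\ref{eq:balance}), $e^{\lambda(\sigma-\tilde\sigma)}\asymp1$ for $\lambda\in\Lambda$. Fix a candidate $(\tilde x,p)$ and work in its frame.

The polynomial $p-\tilde p$ is bounded by $h^{2+3\theta}$ on the ball of radius $R$. So its derivatives of order $j$ at $0$ are $O(h^{2+3\theta}R^{-j})$. Also $\tilde p(0)=0$, $\nabla\tilde p(0)=0$ and $\|\Hess(\nu\cdot\tilde p)(0)\|\le1/\Delta$ by Lemma \ref{lem:geo}(1). Hence Lemma \ref{lem:beam} applies to $g=\nu\cdot p$ for every unit $\nu$.

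By Lemma \ref{lem:geo}, $\Gamma$ is locally the graph of a function $f$ with $|f(0)|\le C\delta_n$ and $|\nabla f(0)|\le C\sqrt{\delta_n}\le h$. By (\ref{eq:theta}), on any ball $|u|\le C'R$ with $C'$ fixed,
\begin{equation}\label{eq:close}
|f-p|\le Ch^{2+3\theta},\qquad\text{so}\qquad\lambda|f-p|\le Ch^{2\theta}\quad(\lambda\in\Lambda).
\end{equation}
Let $p_*$ be the Taylor polynomial of $f$ at $0$ of degree $\ell$.

{\em Step 1: Geometry of the cylinder.} Let $\cZ=\{|y'|\le R,\ |y''|\le\bar\sigma\}$ and $y\in\cZ$. Put $x_*=(0,f(0))$. The point $y$ is within $C(|y'|+h)$ of a point $x_*+w$, where $w$ is normal to $\Gamma$ at $x_*$ and $|w|=|y''|$. By Lemma \ref{lem:geo}(1), $\dist(y,\Gamma)=|y''|+O(R)$ and $\pi(y)=(u,f(u))$ with $|u|\le C(|y'|+h)$. The vector $e=y-\pi(y)$ is normal, so $e'=-\nabla f(u)^{\mathsf T}e''$ and $|e'|\le C(|u|+h)|e''|$. Consequently
\begin{equation}\label{eq:uy}
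|u|+h\asymp|y'|+h,\qquad|e''|\ge|e|/2 .
\end{equation}
Moreover, the part of $\cZ$ where $|y''|=\bar\sigma$ is at positive distance from $S$. So $U_{a,\lambda}$ is smooth near $S$.

{\em Step 2: Size and variance.} Let $y\in\cZ\cap S$ and $t=|e|\le\sigma$. Let $\varphi$ be the angle between $\nu$ and $e''$. The phases built from $g=\nu\cdot p$ are $1$-Lipschitz on a convex set. So (\ref{eq:close}) and (\ref{eq:uy}) give
\begin{align}
\lambda\Psi_\pm(y',\nu\cdot y'')&\le\lambda\Psi_\pm(u,\nu\cdot f(u))+\lambda\sqrt{t^2-|e''|^2\sin^2\varphi}\nonumber\\
&\le\log W(u)+1+\lambda t-\tfrac18\lambda t\sin^2\varphi .\label{eq:phase}
\end{align}
We have $\int e^{-\lambda t\sin^2\varphi/8}d\nu\le C(1+\lambda t)^{-(k-1)/2}$, and $1+\lambda\sigma\le(1+\lambda t)(1+\lambda(\sigma-t))$. With Lemma \ref{lem:beam}(3), this yields
\[
|U_{a,\lambda}(y)|\le C\lambda^{-1-(k-1)/2}e^{\lambda\sigma}e^{-\lambda(\sigma-t)/2}W(u)^{1/2}.
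\]
Since $\gamma=\alpha+1+(k-1)/2$,
\[
|V_a(y)|\le\frac CJ\,W(u)^{1/2}\sum_{\lambda\in\Lambda}\lambda^\alpha e^{-\lambda(\sigma-t)/2}\le Ch^{-2\alpha-\theta}.
\]
Square the middle expression and integrate in normal coordinates, using Lemma \ref{lem:density}. We obtain
\begin{equation}\label{eq:var}
\E|V_a(Y)|^2\le\frac{Ch^d}{J^2}\sum_{\lambda,\lambda'\in\Lambda}\frac{(\lambda\lambda')^\alpha}{(\lambda+\lambda')^{\alpha+1}}\le\frac{Ch^{d+2-2\alpha}}J .
\end{equation}
For $\alpha>1$ the sum has a single term. For $\alpha=1$ it is $O(J)$, because the frequencies are dyadic.

{\em Step 3: Removing the noise.} The Laplacian of $y\mapsto v(y',\nu\cdot y'')$ in $\R^D$ is the Laplacian of $v$ in $\R^{d+1}$. So $(\nabla^2-\lambda^2)U_{a,\lambda}$ has two kinds of terms on $S$. Those with no derivative on the cutoff are $O(h^Ne^{\lambda t})$, by Lemma \ref{lem:beam}(4) and (\ref{eq:phase}). The others vanish unless $|y'|\ge R/2$. There $|u|\ge cR$ by (\ref{eq:uy}), so $W(u)\le\exp(-ch^{-2\theta})$. These terms are $O(h^{-2-\ell}W(u)e^{\lambda t})$, which is again $O(h^Ne^{\lambda t})$.

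For $x\in\Gamma$ we have $t=\dist(y,\Gamma)\le|y-x|$. Hence Lemma \ref{lem:mean} gives
\[
\E[U_{a,\lambda}(Y)\mid X=x]=m_x(\lambda)U_{a,\lambda}(x)+O(h^Ne^{\lambda\sigma}).
\]
By (A2),
\[
m_x(\lambda)\asymp\int_{-\sigma}^\sigma e^{\lambda z}(\sigma^2-z^2)^{\beta+(D-1)/2}dz\asymp e^{\lambda\sigma}\lambda^{-\gamma}.
\]

{\em Step 4: The mean.} By Step 1, the points of $\Gamma\cap\cZ$ are the points $(u,f(u))$ with $|u|\le R$. Let $g=\nu\cdot p$ and $v=v_{g,a,\lambda}$. Then $v(u,g(u))=0$. For $|z-g(u)|\le Ch^{2+3\theta}$, parts 1 to 3 of Lemma \ref{lem:beam} give
\[
\partial_zv=\frac12\sum_\pm\pm e^{\lambda\Psi_\pm}\bigl(b_\pm\partial_z\Psi_\pm+\lambda^{-1}\partial_zb_\pm\bigr)=W(u)\Bigl[(u/h)^a+O\bigl(h^\theta(1+|u|/h)^\ell\bigr)\Bigr].
\]
Integrate from $z=g(u)$ to $z=\nu\cdot f(u)$, and use $k\int\nu\nu^{\mathsf T}d\nu=I$. Combining the result with Step 3, and recalling that $\lambda\le h^{-3}$ and $N\ge d+s+3\gamma$, we get
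\[
\E V_a(Y)=\int w(u)\Bigl[(u/h)^a(f-p)(u)+O\bigl(h^\theta(1+|u|/h)^\ell|f-p|(u)\bigr)\Bigr]du+O(h^{d+s}).
\]
Here $w(u)$ is the product of $\chi(u/R)W(u)$, the density of $\mu$ in the coordinate $u$, and the average over $\Lambda$ of $\lambda^\gamma e^{-\lambda\tilde\sigma}m_{(u,f(u))}(\lambda)$. Thus $w\asymp\chi(\cdot/R)W$, and $w$ does not depend on $a$. This weight is the only place where the unknown densities enter.

Apply Lemma \ref{lem:gram} with $F=f-p$ and $P=p_*-p$. The error term inside the integral contributes $O(h^{d+\theta}(\|P\|_h+h^s))$. Therefore
\begin{equation}\label{eq:key}
c\|p_*-p\|_h-Ch^s\le h^{-d}\max_a|\E V_a(Y)|\le C\|p_*-p\|_h+Ch^s .
\end{equation}

{\em Step 5: Conclusion.} There are at most $n^C$ candidates. By Bernstein's inequality and Step 2, with probability at least $1-1/n$ all of them satisfy
\[
\max_a|\bar V_a-\E V_a(Y)|\le C\sqrt{h^{d+2-2\alpha}\rho_n/J}+Ch^{-2\alpha-\theta}\rho_n\le Ch^{d+s}.
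\]
The last inequality uses (\ref{eq:balance}) and $s-2>\theta$.

At each net point, round the coefficients of $p_*$ to the grid. The result is a candidate, because $\|p_*-\tilde p\|_R\le C(\delta_n+R^s)\le Ch^{2+4\theta}$. By (\ref{eq:key}) it is accepted when $K$ is large. Conversely, (\ref{eq:key}) shows that every accepted candidate has $|p(0)-f(0)|\le Ch^s$.

It remains to see that the points $(0,f(0))$ cover $\Gamma$. Given $x\in\Gamma$, take a net point within $1/n$ of the projection of $x$ on $\tilde\Gamma$. In its frame $|x'|\le C/n$, so $x$ is within $C/n$ of $(0,f(0))$. Hence $d_H(\hat\Gamma,\Gamma)\le Ch^s=Cr_n$. The exceptional events have probability $O(1/n)$, and the loss is bounded.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:deconv}}
We use the theorem of Logvinenko and Sereda (1974); see also Kovrijkine (2001). Suppose that $E\subset\R^D$ has measure at least $c$ in every ball of some fixed radius. Then $\|\hat F\|_2\le C\|\hat F\|_{L^2(E)}$ for all $F\in L^2$ supported in a fixed ball, where $\hat F$ is the Fourier transform.

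The transform of $(\sigma^2-|e|^2)_+^\beta$ is a constant times $|\xi|^{-\beta-D/2}J_{\beta+D/2}(\sigma|\xi|)$, where $J_\cdot$ is a Bessel function. Write $\phi^\circ$ as a polynomial in $\sigma^2-|e|^2$ plus a term that vanishes to high order at $|e|=\sigma$. The asymptotics of Bessel functions then give
\[
\hat\phi(\xi)=|\xi|^{-\gamma}\bigl(c\cos(\sigma|\xi|-\varphi_0)+O(1/|\xi|)\bigr)
\]
for a constant $\varphi_0$. So the theorem applies to $E=\{|\hat\phi(\xi)|\ge c(1+|\xi|)^{-\gamma}\}$ for small $c$.

Let $w$ be the product of $\chi*\chi$ and the kernel whose transform is $(1+|\xi|^2)^{-\gamma/2}$. Then $w$ has compact support. Its transform is a multiple of $\hat\chi^2*(1+|\cdot|^2)^{-\gamma/2}$, so $\hat w\asymp(1+|\xi|)^{-\gamma}$. Let $\xi\mapsto\hat m(\xi)$ be the transform of a finite signed measure $m$ on $B(0,A)$. Since $\gamma>D/2$, $w*m\in L^2$. Hence
\[
\|m\|_{H^{-\gamma}}\le C\|\hat w\hat m\|_2\le C\|\hat w\hat m\|_{L^2(E)}\le C\|\phi*m\|_2 .
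\]
It follows that $\phi*m\mapsto\int G\,dm$ is a well defined linear functional on a subspace of $L^2(B(0,A+\sigma))$, with norm at most $C\|G\|_{H^\gamma}$. Let $V_G$ be its Riesz representative. Extend $V_G$ to the rest of $\cC$ by the constant that makes $\int_\cC V_G=0$. This changes the norm by at most a constant factor, and the clutter now contributes nothing to $\E V_G(Y)$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:hidden}}
{\em Step 1: $\|G\|_{H^\gamma}\le C$ on $\cF$.} For (\ref{eq:type1}) this follows by scaling, since $\gamma-D/2=\beta+1/2$. For (\ref{eq:type2}), the change of variables $z=x''-p(x')$ has bounded derivatives on the support, and so does its inverse. It changes the norm by a bounded factor. The squared norm of $\chi(u/h)(u/h)^a\zeta(z)$ is at most
\[
Ch^{d-2\gamma}\|\zeta\|_2^2+Ch^d\int|\xi|^{2\gamma}|\hat\zeta(\xi)|^2d\xi .
\]
We must show that this is $O(h^{1-2\beta}/J)$. If $J=1$, that is again scaling. Otherwise $d=1$, $\beta=0$ and $2\gamma=k+2$. With $w_j=2^{-j}h$,
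\[
\|\zeta\|_2^2\le Ch^{k+2}/J^2,\qquad|\hat\zeta(\xi)|\le\frac CJ\sum_{j<J}w_j^{k+1}(1+w_j|\xi|)^{-k-2}.
\]
The last sum is $O(\min\{h^{k+1},\ |\xi|^{-k-1},\ w_J^{-1}|\xi|^{-k-2}\})$. So the integral is $O(J^{-2}(1+\log(h/w_J)))=O(1/J)$, as required.

{\em Step 2: Moments.} The density of $Y$ is bounded, so $\E V_G(Y)^2\le C$ for $G\in\cF$. Apply Chebyshev's inequality within groups and Hoeffding's inequality across groups. For large $K$, with probability at least $1-1/n$, $|Z_G-\eta\int G\,d\mu|\le C\sqrt{\rho_n}$ for all $G\in\cF_n$. We work on this event. By the definitions of the estimator and of the net,
\begin{equation}\label{eq:mom}
\Bigl|\eta\int G\,d\mu-\hat\eta\int G\,d\hat\mu\Bigr|\le C\sqrt{\rho_n}\qquad\text{for all }G\in\cF .
\end{equation}
The rest of the argument is symmetric in $\Gamma$ and $\hat\Gamma$.

Suppose that $x_0\in\Gamma$ is farther than $h_1$ from $\hat\Gamma$. Then (\ref{eq:type1}) and (\ref{eq:mom}) give $h_1^{2d+2\beta+1}\le C\rho_n$. But $h_1^{2d+2\beta+1}=h^{2d+2\beta+2}$ and $s\ge2$, so this contradicts (\ref{eq:balance2}). Hence $d_H(\Gamma,\hat\Gamma)\le h_1$.

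{\em Step 3: A window with one branch.} Let $x_0$ lie on a branch $\Gamma_1$ of $\Gamma$, and use a frame at $x_0$ for that branch. Let $K_1\ge4$ be a large constant. For each branch of $\Gamma$ or $\hat\Gamma$ that meets $B(x_0,2K_1h)$, choose a point in that ball, taking $x_0$ for $\Gamma_1$. Inside the ball, the branch lies within $C(K_1h)^2\le h$ of its affine tangent plane at the chosen point.

Call the branch \emph{parallel} if this plane makes an angle less than $\vartheta$ with the horizontal. Here $\vartheta\le1/(3A)$ is small enough for Lemma \ref{lem:geo}(2). By (B1), each of $\Gamma$ and $\hat\Gamma$ has at most one parallel branch. For $\Gamma$ it is $\Gamma_1$.

The plane of any other branch has a unit normal whose horizontal part has length at least $\vartheta$. So the $u$ for which $(u,0)$ is within $5h$ of that plane lie in a slab of width $10h/\vartheta$. If $K_1$ is large, $2A$ such slabs cannot cover $\{|u|\le K_1h\}$. Choose $u_0$ in this ball outside all the slabs, and move the origin to $(u_0,0)$. Then $B(0,4h)$ meets only parallel branches.

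{\em Step 4: Comparison.} The branch $\Gamma_1$ is the graph of a function $f$, with $|f|\le Ch^2$ on $\{|u|\le h\}$. By Step 2, $\hat\Gamma$ does have a parallel branch. It is the graph of a function $f_1$ with $|f-f_1|\le Ch_1$ on $\{|u|\le h\}$. Let $p_*$ and $p$ be the Taylor polynomials of $f$ and $f_1$ at $0$, and use the test functions (\ref{eq:type2}) for this $p$. They are supported in $B(0,4h)$. On $\{|u|\le h\}$ we have $|f_1-p|\le Ch^s$ and $|f-p|\le h^{1+\theta}/2$. So $\zeta$ acts as the identity on both graphs. Now (\ref{eq:mom}) and (\ref{eq:balance2}) give
\[
\max_a\Bigl|\int w(u)(u/h)^a(f-p)(u)\,du\Bigr|\le Ch^{d+s}+Ch^{1/2-\beta}\sqrt{\rho_n/J}\le Ch^{d+s},
\]
with a weight $w\asymp\chi(\cdot/h)$ that does not depend on $a$. By Lemma \ref{lem:gram}, $\|p_*-p\|_h\le Ch^s$, and the same bound holds on $\{|u|\le K_1h\}$ with a larger constant. Hence $|f-f_1|\le Ch^s$ on that ball, which contains the horizontal coordinate of $x_0$. So $\dist(x_0,\hat\Gamma)\le Ch^s$. By symmetry $d_H(\Gamma,\hat\Gamma)\le Cr_n^*$. The loss is bounded on the exceptional event.
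\end{proofof}

\begin{proofof}{Lemma \ref{lem:bump}}
Let $N=\lceil\beta\rceil+1$. We choose $\psi$ so that
\begin{equation}\label{eq:psi}
\int u^a\psi(u)^j\,du=0\qquad\text{for all }|a|\le2N\text{ and all odd }j\le2N .
\end{equation}
These finitely many integrals are odd, continuous functions of $\psi$. By the Borsuk--Ulam theorem, they have a common zero on the unit sphere of any space of smooth functions on the unit ball, with compact support and of large enough finite dimension. This is the device of Hobby and Rice (1965). Rescale so that $\max|\psi|=1$.

We ignore the normalizing constant of $\phi_\beta$, and we may assume that $|y|\le2\sigma$. Put
\[
\mathsf D=q_+-q_-,\qquad r=|y'|,\qquad z=\sigma^2-|y|^2,\qquad l=h(r+h).
\]
The integrand of $q_\pm$ is $(z+w_\pm(u))_+^\beta$, where
\[
w_\pm(u)=2y'\cdot u-|u|^2\pm2y_D\delta\psi(u/h)-\delta^2\psi(u/h)^2 .
\]
Only $|u|\le h$ contributes to $\mathsf D$. There $|w_\pm|\le C_1l/2$ for a constant $C_1\ge1$, and $|w_+-w_-|\le C\delta$.

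{\em Step 1: A pointwise bound.} If $z\le-C_1l$, then $\mathsf D=0$.

If $z\ge C_1l$, expand $(z+w)^\beta$ to degree $N$ in $w$. The polynomial part contributes nothing to $\mathsf D$. Indeed, terms even in $\psi$ cancel, and terms odd in $\psi$ integrate to zero by (\ref{eq:psi}). The remainder has derivative $O(z^{\beta-1}(l/z)^N)$. So
\begin{equation}\label{eq:far}
|\mathsf D|\le C\delta h^dz^{\beta-1}(l/z)^N .
\end{equation}

If $|z|\le C_1l$ and $r\ge2h$, the function $z+2y'\cdot u-|u|^2$ has derivative at least $r$ in the direction of $y'$ on $\{|u|\le h\}$. Using it as a coordinate gives
\[
|\mathsf D|\le\frac{Ch^{d-1}}r\int_{|t|\le Cl}\bigl[(t+C\delta)_+^\beta-(t-C\delta)_+^\beta\bigr]dt\le C\delta h^dl^{\beta-1}.
\]

Let $C_2$ be a large constant, $C_3=C_1(C_2+1)$, and $I=\{r\le C_2h,\ |z|\le C_3h^2\}$. Since $N\ge\beta+1$, the three cases show that
\begin{equation}\label{eq:point}
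|\mathsf D(y)|\le C\delta h^dl^{\beta-1}(1+|z|/l)^{-2}\qquad\text{for }y\notin I .
\end{equation}

{\em Step 2: The set $I$.} Put $\tau=\sigma^2-|y''|^2$, which is $O(h^2)$ on $I$. We have $z+w_\pm=\tau-|y'-u|^2+O(\delta)$, and the restriction $|u|\le L$ has no effect because $h=o(L)$. So both $q_\pm$ lie between $c'(\tau-C\delta)_+^\alpha$ and $c'(\tau+C\delta)_+^\alpha$, with the same constant $c'$. Integrating in $y'$ and $\tau$ gives
\begin{align*}
\int_I(\sqrt{q_+}-\sqrt{q_-})^2&\le Ch^d\Bigl(\delta^{\alpha+1}+\delta^2\int_\delta^{Ch^2}\tau^{\alpha-2}d\tau\Bigr),\\
\int_I\mathsf D^2&\le Ch^d\Bigl(\delta^{2\alpha+1}+\delta^2\int_\delta^{Ch^2}\tau^{2\alpha-2}d\tau\Bigr).
\end{align*}
These are within the bounds (\ref{eq:hel}) and (\ref{eq:L2}), since $2d+2\beta-1=d+2\alpha-1$ and $\alpha\ge1/2$.

{\em Step 3: The rest.} For $|y|\le\sigma/2$ we have $|\mathsf D|\le C\delta h^{d+N}$ by (\ref{eq:far}), and $q_\pm\ge cL^d\ge ch$. This region is also within both bounds.

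Split the remaining points into the piece $r\le C_2h$, labelled $\varrho=h$, and dyadic pieces $\varrho<r\le2\varrho$ with $\varrho\ge C_2h$. On a piece, $l\asymp h\varrho$, and the points with $z$ in a given interval have volume at most $C\varrho^d$ times its length. So (\ref{eq:point}) gives
\begin{equation}\label{eq:piece}
\int_{\text{piece}}\mathsf D^2\le C\delta^2h^{2d}(h\varrho)^{2\beta-1}\varrho^d=C\delta^2h^{d+2\alpha-1}\varrho^{2\alpha-1}.
\end{equation}
Summing over the pieces proves (\ref{eq:L2}).

For (\ref{eq:hel}) we bound $q_\pm$ from below where $\mathsf D\ne0$. On the first piece $z>C_3h^2$, and the points $|u-y'|\le h$ give $q_\pm\ge ch^{2\alpha}$. On the other pieces $z\ge-2C_1hr$. Put $r_1=\min(r,L)$. On the ball of radius $r_1/4$ about $r_1y'/(2r)$ we have $|u|\le L$ and $|y'-u|\le r-r_1/4$. There, for large $C_2$,
\[
z+w_\pm\ge z+rr_1/4-C\delta\ge rr_1/8 .
\]
Thus $q_\pm\ge c\varrho^{2\alpha}$ if $\varrho\le L$, and $q_\pm\ge cL^{d+\beta}\varrho^\beta$ if $\varrho>L$. Divide (\ref{eq:piece}) by these bounds and sum. The total is at most
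\[
C\delta^2h^{d+2\alpha-1}\bigl(h^{-1}+L^{-d-\beta}\log(1/L)\bigr)\le C\delta^2h^{d+2\alpha-2}.
\]
This proves (\ref{eq:hel}).
\end{proofof}

The next two proofs share a construction. Let $\Gamma^0$ be a fixed smooth manifold, or union of branches, each of thickness strictly greater than $\Delta$. Suppose that one branch contains a flat $d$-dimensional disc centered at $x_0$, and use a frame at $x_0$. Take $2h$-separated points $u_1,\dots,u_M$ well inside the disc, and let $\delta=c_2h^s$. For $\omega\in\{\pm1\}^M$, move the point $(u,0)$ of the disc by
\[
\sum_j\omega_j\,\delta\,\psi((u-u_j)/h)\,e_D .
\]
Let $\Gamma^\omega$ and $\mu^\omega$ be the images of $\Gamma^0$ and of its uniform distribution. The displacement has bounded $C^s$ norm and $C^2$ norm $O(c_2)$. Thickness is stable under diffeomorphisms that are $C^2$-close to the identity (Federer, 1959, Theorem 4.19). So, for a small constant $c_2$ and large $A$, all these pairs belong to the model. Distinct $\Gamma^\omega$ are at Hausdorff distance at least $c\delta$.

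\begin{proofof}{Theorem \ref{thm:low1}}
Take $\Gamma^0$ to be a large smooth convex hypersurface in $\R^{d+1}\subset\R^D$ with a flat part. Let $h=c_1r_n^{1/s}$, with $c_1<1$ to be chosen. Take $M\asymp L^{-d}$ centers whose \emph{blocks} $\{|u-u_j|\le L\}$ are disjoint and lie in the disc. Then $M\ge n^c$, with $c$ independent of $c_1$, and $M\rho_n\to0$. In each of the cases that define $r_n$, the right side of (\ref{eq:hel}) is at most $Cc_1\rho_n$.

Give $\omega$ the uniform prior. Reveal to the statistician the block, if any, from which each $X_i$ came. This can only lower the Bayes risk, and the law of the labels does not depend on $\omega$. Given the labels, the blocks are independent experiments. Block $j$ holds $n_j$ observations from a normalized translate of $q_+$ or $q_-$, according to $\omega_j$. These two densities have Hellinger affinity at least $1-Cc_1M\rho_n$.

At least half of the blocks have $n_j\le2n/M$. By Le Cam's inequality, the Bayes error for $\omega_j$ in each of them is at least
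\[
\tfrac14(1-Cc_1M\rho_n)^{2n_j}\ge\tfrac14n^{-C'c_1}.
\]
So any procedure finds all of $\omega$ with probability at most $\exp(-Mn^{-C'c_1}/8)$. This tends to zero if $c_1$ is small. An estimate within $c\delta/3$ of $\Gamma^\omega$ determines $\omega$. The risk is therefore at least a constant times $\delta\asymp r_n$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:low2}}
We claim that in each case $\Gamma^0$ can be chosen so that
\begin{equation}\label{eq:masked}
\text{the density of }Y\text{ is at least }c\text{ on }B(x_0,\sigma+c),\text{ for all }\omega .
\end{equation}
Suppose that this holds. Let $h=c_1(r_n^*)^{1/s}$, and place $M\asymp h^{-d}$ bumps within $c/2$ of $x_0$. Let $Q^{(0)}$ be the law with all signs negative, and let $Q^{(j)}$ be the law with only the $j$th sign positive. The difference of their densities is a bounded multiple of a translate of $q_+-q_-$, supported in $B(x_0,\sigma+c)$. By (\ref{eq:masked}) and (\ref{eq:L2}),
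\[
n\,\mathrm{KL}(Q^{(j)},Q^{(0)})\le Cn\int(q_+-q_-)^2\le Cc_1\log n\le\tfrac1{10}\log M
\]
for small $c_1$. Fano's inequality (Tsybakov, 2009, Theorem 2.5) shows that the risk is at least a constant times $\delta\asymp r_n^*$.

It remains to prove the claim. In case 1 the clutter provides (\ref{eq:masked}). In the other cases it is enough that
\begin{equation}\label{eq:hiddenpt}
\dist(x_0+\sigma\nu,\Gamma^0)<\sigma\qquad\text{for every unit normal }\nu\text{ to the disc}.
\end{equation}
Indeed, every other point of $B(x_0,\sigma)$ is at distance less than $\sigma$ from the disc itself. By compactness, $B(x_0,\sigma+c)\subset\Gamma^0\oplus(\sigma-c)$ for some $c>0$. Since $\delta\to0$, (\ref{eq:masked}) follows.

In case 2, fix $\Delta'\in(\Delta,\sigma)$. Let $\Sigma\subset\R^{d+1}\times\{0\}$ be a smooth convex hypersurface of revolution that is flat near a point $x_0$ on its axis. Let $P\subset\R^{d+1}$ be a subspace of dimension $2d+2-D\ge1$ that contains the axis. The space $P\times\R^{k-1}$ has dimension $d+1$. Let $\Sigma'$ be the set of its points at distance $2\Delta'$ from $\Sigma\cap P$. By symmetry, $\Sigma'$ consists of the points $x+2\Delta'\nu$ with $x\in\Sigma\cap P$ and $\nu$ a unit normal to $\Sigma$ in $\R^D$.

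If $\Sigma$ is first dilated enough, then $\Sigma'$ is a smooth closed $d$-manifold, both $\Sigma$ and $\Sigma'$ have thickness at least $\Delta'$, and they are $2\Delta'$ apart. So $\Gamma^0=\Sigma\cup\Sigma'$ is a single manifold of thickness at least $\Delta'$. It contains $x_0+2\Delta'\nu$ for every unit normal $\nu$ at $x_0$. Since $|2\Delta'-\sigma|<\sigma$, (\ref{eq:hiddenpt}) holds. In the plane, $\Gamma^0$ is three nested curves.

In case 3, let the first branch be $\Sigma$. Let the second be a large sphere that passes through the interior of the flat part of $\Sigma$ and is nowhere tangent to $\Sigma$. Such a sphere exists by Sard's theorem. By compactness, (B1) holds for large $A$, also after the perturbation. Take $x_0$ to be a crossing point inside the flat part. The tangent plane of the sphere at $x_0$ is not horizontal. So the sphere enters both open balls of radius $\sigma$ about $x_0\pm\sigma e_D$, which is (\ref{eq:hiddenpt}).
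\end{proofof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aamari, E. and Levrard, C. (2019). Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Ann. Statist.} 47, 177--204.

Aizenbud, Y. and Sober, B. (2021). Non-parametric estimation of manifolds from noisy data. arXiv:2105.04754.

Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. \emph{Ann. Statist.} 49, 615--649.

Capitao-Miniconi, J., Gassiat, E. and Leh\'ericy, L. (2023). Support and distribution inference from noisy data. arXiv:2304.09452.

Courant, R. and Hilbert, D. (1962). \emph{Methods of Mathematical Physics}, Vol.\ II. Interscience.

Fan, J. and Truong, Y. K. (1993). Nonparametric regression with errors in variables. \emph{Ann. Statist.} 21, 1900--1925.

Federer, H. (1959). Curvature measures. \emph{Trans. Amer. Math. Soc.} 93, 418--491.

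Fefferman, C., Ivanov, S., Lassas, M. and Narayanan, H. (2023). Fitting a manifold to data in the presence of large noise. arXiv:2312.10598.

Genovese, C. R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2012a). The geometry of nonparametric filament estimation. \emph{J. Amer. Statist. Assoc.} 107, 788--799. arXiv:1003.5536.

Genovese, C. R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2012b). Minimax manifold estimation. \emph{J. Mach. Learn. Res.} 13, 1263--1291.

Genovese, C. R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2012c). Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.} 40, 941--963.

H\"ardle, W., Park, B. U. and Tsybakov, A. B. (1995). Estimation of non-sharp support boundaries. \emph{J. Multivariate Anal.} 55, 205--218.

Hobby, C. R. and Rice, J. R. (1965). A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16, 665--670.

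Ikehata, M. (1999). Enclosing a polygonal cavity in a two-dimensional bounded domain from Cauchy data. \emph{Inverse Problems} 15, 1231--1241.

Kim, A. K. H. and Zhou, H. H. (2015). Tight minimax rates for manifold estimation under Hausdorff loss. \emph{Electron. J. Stat.} 9, 1562--1582.

Kovrijkine, O. (2001). Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129, 3037--3047.

Li, R. and Yao, Z. (2026). Curvature-driven manifold fitting under unbounded isotropic noise. arXiv:2601.10133.

Logvinenko, V. N. and Sereda, Yu. F. (1974). Equivalent norms in spaces of entire functions of exponential type. \emph{Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en.} 20, 102--111.

Meister, A. (2008). Deconvolution from Fourier-oscillating error densities under decay and smoothness restrictions. \emph{Inverse Problems} 24, 015003.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

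\endgroup
\end{document}
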